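\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cR{\mathcal R}
\newcommand\hT{\widehat T}
\newcommand\SUM{\mathrm{SUM}}
\newcommand\RATIO{\mathrm{RATIO}}

\begin{document}

\title{A short proof of the horospherical \\ ratio ergodic theorem for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the ratio ergodic theorem of Bowen and Nevo for non-singular actions of free groups. Up to a positive factor, the sum of a function over a horospherical ball is the density of its push-forward under an iterate of a single map. A one-line induction on the signs of these densities yields convergence and the value of the limit together.
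\end{abstract}

\tableofcontents

\section{Introduction}

Let a countable group $G$ act non-singularly on a standard $\sigma$-finite measure space $(Z,\mu)$. For $g\in G$ and $h\in L^1(Z,\mu)$ put $\hT^gh(z)=h(g^{-1}z)\frac{dg\mu}{d\mu}(z)$. Equivalently,
\begin{equation}\label{eq:change}
\int_A \hT^g h\,d\mu=\int_{g^{-1}A}h\,d\mu\qquad\text{for every Borel set }A,
\end{equation}
so that $\hT^g\hT^{g'}=\hT^{gg'}$. A ratio ergodic theorem asserts that the quotients $\sum\hT^gu\big/\sum\hT^gv$ converge almost everywhere when $g$ runs over a growing sequence of finite sets. Throughout, functions are real-valued and Borel.

\subsection{The ratio ergodic theorem for free groups}

For $G=\ZZ$ such theorems go back to Hopf \cite{Ho37} and Hurewicz \cite{Hu44}, and for $\ZZ^d$ they are due to Feldman \cite{Fe07} and Hochman \cite{Ho10}. In a non-abelian free group the ratios over balls can diverge \cite{Ho12}. Bowen and Nevo \cite{BN12} showed that they do converge if the balls are intersected with a random horosphere. We begin by stating their result.

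Let $\FF$ be free of rank $r\ge2$, with word length $|\cdot|$. Its boundary $\partial\FF$ consists of the infinite reduced words $\xi=\xi_1\xi_2\cdots$, on which $\FF$ acts by concatenation and cancellation. Let $\nu$ be the probability measure on $\partial\FF$ for which all prefixes of a given length are equally likely. If the longest common prefix of $g$ and $\xi$ has length $k$, then $\frac{dg\nu}{d\nu}(\xi)=(2r-1)^{2k-|g|}$. The {\em horosphere} $H_\xi$ is the set of $g$ for which this derivative is $1$, that is, for which $|g|=2k$. We write
$$B_n(\xi)=\{g\in H_\xi:\ |g|\le 2n\}.$$

Given a non-singular action of $\FF$ on a standard $\sigma$-finite space $(X,\lambda)$, let $\FF$ act diagonally on $(Z,\mu)=(X\times\partial\FF,\lambda\times\nu)$. The relation $\cR_0(X)$ identifies $z=(x,\xi)$ with the points $g^{-1}z$, $g\in H_\xi$. Let $\cI$ be the $\sigma$-algebra of Borel unions of its classes, and set
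$$\SUM_n[h](z)=\sum_{g\in B_n(\xi)}\hT^gh(z),\qquad
\RATIO_{2n}[u,v]=\frac{\SUM_n[u]}{\SUM_n[v]}.$$

\begin{thm}[Bowen--Nevo]\label{thm:main}
Let $u,v\in L^1(Z,\mu)$ with $v>0$, and put $d\mu_v=v\,d\mu$. Then, almost everywhere,
$$\lim_{n\to\infty}\RATIO_{2n}[u,v]=\EE_{\mu_v}\Big[\frac uv\,\Big|\,\cI\Big].$$
In particular the limit is $\cR_0(X)$-invariant, and it is the constant $\int u\,d\mu\big/\int v\,d\mu$ when $\cR_0(X)$ is ergodic.
\end{thm}

This is Theorem 1.1 of \cite{BN12}, together with the formula for the limit in Theorem 3.2 there. The action need not be conservative, ergodic or free. In \cite{BN12} the index of summation is printed as $g^{-1}\in H_\xi$. The sums treated there run over the $\cR_0(X)$-class of $z$, which in the convention \eqref{eq:change} means $g\in H_\xi$; see Example \ref{ex:index}.

\subsection{Earlier proofs}

The proof in \cite{BN12} goes through measured equivalence relations. It constructs a dense space of good functions by duality, identifies the limit on that space, and extends convergence to $L^1$ by a maximal inequality. It then finds suitable inner automorphisms of the tail relation on $\partial\FF$ and lifts them to $Z$ by a cocycle.

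The shortest route previously known to us uses martingales. One checks that a cocycle-weighted average over a finite equivalence relation is a conditional expectation, and then quotes the reverse martingale theorem. This argument appears in related settings in Bufetov \cite{Bu11} and Danilenko \cite[Appendix]{Da18}. It leaves the convergence to the quoted theorem, whose usual proof requires the upcrossing inequality for the existence of the limit and uniform integrability for its value. For measure-preserving hyperfinite relations, Miller and Tserunyan \cite[Theorem 7.3]{MT17} give a direct proof by approximate tiling.

\subsection{An approach through signs}

Let $\rho$ be the asserted limit. The inequality $\RATIO_{2n}[u,v]>\rho+\epsilon$ says that $\SUM_n[h]$ is positive for the single function $h=u-(\rho+\epsilon)v$. We therefore need to know only the {\em sign} of $\SUM_n[h]$, and may discard any positive factor. After one such factor is removed, what is left is the density of the push-forward of $h\,d\mu$ under the $n$-th iterate of
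$$\theta(x,\xi)=(\xi_1^{-1}x,\ \xi_2\xi_3\cdots).$$
The signs of these densities are controlled by a trivial observation: an integral cannot decrease when we add to its domain points where the integrand is positive.

As a result we never show that the ratios form a martingale, and we do not prove separately that a limit exists. There is no dense subspace, covering, tiling, upcrossing count or uniform integrability, and no theory of measured equivalence relations. Besides \eqref{eq:change}, the proof uses dominated convergence and the defining property of the conditional expectation in the statement.

The ingredients are classical, and our contribution is to combine them in this way. The closest antecedent is the work of Andersen and Jessen \cite{AJ48} on decreasing $\sigma$-algebras. Theorem \ref{thm:sign} below is in substance their inequality for level sets, taken at level zero. Our induction, in the spirit of Garsia \cite{Ga65}, replaces the decomposition according to the last good index, which also underlies the maximal inequality of \cite{BN12}. Subtracting the expected limit plus $\epsilon$ is the device used for Birkhoff's theorem in \cite[\S4.1]{KH95}; compare \cite{KP06}. Skew products over the boundary shift are a familiar tool for free groups; see Bufetov \cite{Bu02} and Tserunyan--Zomback \cite{TZ20}.

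\subsection{Organization of the paper}

In \S\ref{sec:sign} we prove the inequality for signs of push-forwards, and in \S\ref{sec:free} we apply it to horospheres. These two sections contain the whole proof of Theorem \ref{thm:main}. The supplementary \S\ref{sec:relations} treats the equivalence relations of \cite[\S2]{BN12} by the same argument, and gives two examples concerning the statements.

\section{A sign theorem for push-forwards}\label{sec:sign}

Let $(Z,\mu)$ be any measure space, let $\theta_1,\theta_2,\ldots$ be measurable maps of $Z$ to itself, and put $\pi_n=\theta_n\circ\cdots\circ\theta_1$.

\begin{thm}\label{thm:sign}
Suppose that $h,h_1,h_2,\ldots\in L^1(Z,\mu)$ satisfy
\begin{equation}\label{eq:push}
\int_A h_n\,d\mu=\int_{\pi_n^{-1}A}h\,d\mu\qquad\text{for all $n$ and all measurable $A$.}
\end{equation}
Let $L=\{z:\ h_n(\pi_nz)>0\text{ for infinitely many }n\}$. Then $\int_Lh\,d\mu\ge0$.
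\end{thm}

\begin{proof}
Fix $m\le N$. Put $V_{N+1}=\emptyset$ and $V_n=\{h_n>0\}\cup\theta_{n+1}^{-1}V_{n+1}$ for $n=N,\ldots,m$. Since $V_n$ is obtained from $\theta_{n+1}^{-1}V_{n+1}$ by adding points where $h_n>0$, two uses of \eqref{eq:push} give
$$\int_{V_n}h_n\,d\mu\ \ge\ \int_{\theta_{n+1}^{-1}V_{n+1}}h_n\,d\mu\ =\ \int_{\pi_{n+1}^{-1}V_{n+1}}h\,d\mu\ =\ \int_{V_{n+1}}h_{n+1}\,d\mu .$$
Hence $\int_{V_m}h_m\,d\mu\ge0$. By \eqref{eq:push}, $h$ has non-negative integral over
$$\pi_m^{-1}V_m=\bigcup_{n=m}^N\{h_n\circ\pi_n>0\}.$$
Let $N\to\infty$ and then $m\to\infty$, using dominated convergence.
\end{proof}

\section{The horospherical ratio ergodic theorem}\label{sec:free}

We return to $Z=X\times\partial\FF$ and take every $\theta_n$ to be the map $\theta$ of the introduction. Writing $p_n(\xi)=\xi_1\cdots\xi_n\in\FF$, we have
$$\pi_nz=p_n(\xi)^{-1}z\qquad\text{for }z=(x,\xi).$$

\subsection{Horospherical balls}

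The ball $B_n(\xi)$ consists of those $g$ for which the rays to $\xi$ from $e$ and from $g$ are at the same vertex after $n$ steps. In symbols:

\begin{lem}\label{lem:ball}
$g\in B_n(\xi)$ if and only if $p_n(g^{-1}\xi)=g^{-1}p_n(\xi)$. Consequently $\pi_n(g^{-1}z)=\pi_nz$ for $z=(x,\xi)$ and $g\in B_n(\xi)$.
\end{lem}

\begin{proof}
Write $g=\xi_1\cdots\xi_ky$ in reduced form with $k$ maximal. Then $g^{-1}\xi$ is the reduced word $y^{-1}\xi_{k+1}\xi_{k+2}\cdots$. If $n\ge k$, then $g^{-1}p_n(\xi)$ is its prefix of length $|y|+n-k$. If $n<k$, then $g^{-1}p_n(\xi)=y^{-1}\xi_k^{-1}\cdots\xi_{n+1}^{-1}$ is not a prefix of it, since $\xi_k^{-1}\ne\xi_{k+1}$. So the equation holds exactly when $|y|=k\le n$, that is, when $g\in B_n(\xi)$.
\end{proof}

\subsection{Horospherical sums as push-forwards}

For $|t|=n$ let $Z_t=\{(x,\xi):\ p_n(\xi)=t\}$. These sets partition $Z$, and $\pi_n$ acts on $Z_t$ as $t^{-1}$. For $h\in L^1(Z,\mu)$ define
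$$h_n=\sum_{|t|=n}\hT^{t^{-1}}(1_{Z_t}h).$$

\begin{lem}\label{lem:sum}
The functions $h_n$ satisfy \eqref{eq:push}, and $\SUM_n[h]$ has the same sign as $h_n\circ\pi_n$ almost everywhere.
\end{lem}

\begin{proof}
The set $\pi_n^{-1}A$ is the disjoint union of the sets $Z_t\cap tA$, so \eqref{eq:push} follows from \eqref{eq:change}. Next, for $|w|=n$ and almost every $z=(x,\xi)\in Z_w$,
$$\frac{dw\mu}{d\mu}(z)\,h_n(\pi_nz)=\hT^wh_n(z)=\sum_{|t|=n}1_{Z_t}(tw^{-1}z)\,\hT^{wt^{-1}}h(z).$$
Substitute $g=wt^{-1}$. The conditions $|t|=n$ and $tw^{-1}z\in Z_t$ together say that $p_n(g^{-1}\xi)=g^{-1}w$. By Lemma \ref{lem:ball} this means $g\in B_n(\xi)$, so the right side is $\SUM_n[h](z)$. The derivative on the left is positive.
\end{proof}

\subsection{Convergence of the ratios}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be a real-valued $\cI$-measurable version of $\EE_{\mu_v}[u/v\,|\,\cI]$. Thus $\rho v\in L^1(Z,\mu)$ and $\int_E(u-\rho v)\,d\mu=0$ for every $E\in\cI$. Fix $\epsilon>0$ and a choice of sign, and put
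$$h=\pm(u-\rho v)-\epsilon v.$$
The set $L$ of Theorem \ref{thm:sign} belongs to $\cI$, because $\pi_n(g^{-1}z)=\pi_nz$ whenever $g\in H_\xi$ and $2n\ge|g|$. Therefore
$$0\le\int_Lh\,d\mu=-\epsilon\int_Lv\,d\mu,$$
and $L$ is null. By Lemma \ref{lem:sum}, almost every point satisfies $\SUM_n[h]\le0$ for all large $n$. Since $\rho$ is constant on classes,
$$\SUM_n[h]=\Big(\pm\big(\RATIO_{2n}[u,v]-\rho\big)-\epsilon\Big)\,\SUM_n[v],$$
and $\SUM_n[v]\ge v>0$. Using both signs, we get $\limsup_n|\RATIO_{2n}[u,v]-\rho|\le\epsilon$ almost everywhere. Now take $\epsilon=1,\frac12,\frac13,\ldots$.
\end{proof}

\begin{remark}
The weak-type maximal inequality is a by-product. In the proof of Theorem \ref{thm:sign}, take $h=|u|-\epsilon v$, keep $m=1$ and let $N\to\infty$. This gives $\epsilon\,\mu_v(M)\le\int_M|u|\,d\mu$ for $M=\{\sup_{n\ge1}\RATIO_{2n}[|u|,v]>\epsilon\}$.
\end{remark}

\section{Amenable equivalence relations, and two examples}\label{sec:relations}

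\subsection{Increasing unions of finite relations}

Let $\cR$ be a countable Borel equivalence relation on a standard $\sigma$-finite space $(Z,\mu)$, with $\mu$ quasi-invariant. Its Radon--Nikodym cocycle $D$ \cite{FM77} is characterized by
\begin{equation}\label{eq:D}
\int\sum_{z\sim y}F(y,z)\,d\mu(y)=\int\sum_{y\sim z}F(y,z)D(y,z)\,d\mu(z)
\end{equation}
for Borel $F\ge0$ on $\cR$. After deleting an invariant null set, $D$ is positive and $D(y,z')=D(y,z)D(z,z')$ on every class. Given finite subsets $\cF_n(z)$ of the class of $z$, put $\SUM^\cF_n[h](z)=\sum_{y\in\cF_n(z)}h(y)D(y,z)$.

\begin{thm}\label{thm:relations}
Suppose that the sets $\cF_n(z)$ are the classes of finite Borel equivalence relations which increase with $n$ and have union $\cR$. If $u,v\in L^1(Z,\mu)$ and $v>0$, then $\SUM^\cF_n[u]/\SUM^\cF_n[v]$ converges almost everywhere to the conditional expectation of $u/v$ on the $\cR$-invariant sets with respect to $v\,d\mu$.
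\end{thm}

\begin{proof}
Regard $Z$ as a Borel subset of $\RR$ and let $\theta_nz=\min\cF_n(z)$. These maps are Borel, and $\pi_n=\theta_n$ because the relations increase. Put $h_n=1_{\{\pi_nz=z\}}\SUM^\cF_n[h]$. Applying \eqref{eq:D} to the positive and negative parts of $F(y,z)=h(y)1_A(z)1_{\{z=\pi_ny\}}$ gives \eqref{eq:push}. The cocycle identity gives $h_n(\pi_nz)=D(z,\pi_nz)\,\SUM^\cF_n[h](z)$. Finally, equivalent points have the same image under $\pi_n$ for large $n$. These are the facts that Lemmas \ref{lem:ball} and \ref{lem:sum} supplied, so the proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

This is Theorem 2.1 of \cite{BN12}, without the hypothesis of extreme asymptotic invariance. The anchoring and extreme Besicovich conditions assumed there say that each $\cF_n$ is a partition with $z\in\cF_n(z)$, and that equivalent points eventually share a cell. That the partitions increase is not stated in \cite{BN12}. It is used in the proof of the maximal inequality there, and the first example below shows that it cannot be omitted.

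\subsection{Two examples}

\begin{example}
Let $Z=\{0,1\}^\NN$ with the uniform product measure and the tail relation, so that $D=1$. Let $G_k$ be the group of coordinate flips supported on the first $k$ places. List the pairs $(k,\tau)$, with $k\ge1$ and $\tau\in G_{2k+2}$, in order of increasing $k$. To each pair assign the partition into the sets $G_kz\cup G_k\tau z$. Every flip eventually preserves every cell, so this sequence satisfies all the stated hypotheses of \cite[Theorem 2.1]{BN12}.

Put $A_k=\{z:\ z_{k+1}=\cdots=z_{2k+2}=0\}$ and $A=\bigcup_kA_k$, so that $\mu(A)\le\frac14$. Take $u=1_A$ and $v=1$. Along the pairs with $\tau$ trivial, the ratios tend to $\mu(A)$ almost everywhere, by Theorem \ref{thm:relations} and the zero-one law. But for each $z$ and $k$ some $\tau$ has $G_k\tau z\subset A_k$, and the corresponding ratio is at least $\frac12$. So the ratios diverge almost everywhere.
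\end{example}

\begin{example}\label{ex:index}
Theorem \ref{thm:main} would be false if $\hT^g$ were summed literally over $g^{-1}\in H_\xi$. Let $X=\FF$ with counting measure and left translation, and let $u$ be the indicator of $\{e\}\times\partial\FF$. By \eqref{eq:change}, $\sum_{g\in\FF}\hT^gv$ has integral $\|v\|_1$ over each set $\{x\}\times\partial\FF$, so it is finite almost everywhere. With the literal index, the limit of the ratios at almost every $(x,\xi)$ is therefore positive if $x^{-1}\in H_\xi$ and zero otherwise.

In particular it is positive at $(e,\xi)$. Take $g=\xi_1s\in H_\xi$ of length two. The word $g^{-1}\xi$ begins with $s^{-1}\ne\xi_1$, so $g\notin H_{g^{-1}\xi}$, and the limit vanishes at the equivalent point $g^{-1}(e,\xi)$. Thus it is not $\cR_0(X)$-invariant.
\end{example}

\end{document}
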